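\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{say}[thm]{}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\El}{\mathbf{El}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}

\title[Automorphisms of parabolic moduli spaces via cross-ratios]{Automorphisms of moduli spaces of parabolic vector bundles via cross-ratios}
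\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM$ be the moduli space of semistable rank two parabolic vector bundles on $\PP^1$, with trivial determinant and weight $\frac12$ at each of $n\geq 5$ points. Araujo, Fassarella, Kaur and Massarenti proved that, if the points are general, then every automorphism of $\cM$ is an elementary transformation, so that $\Aut(\cM)\cong(\ZZ/2\ZZ)^{n-1}$. We give a short proof based on divisors in $(\PP^1)^n$ and cross-ratios. It treats all $n\geq5$ at once, and it also determines the group when the points are special.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A parabolic vector bundle on a smooth projective curve is a vector bundle with weighted flags in its fibers over finitely many marked points. The weights define a notion of stability, and Mehta and Seshadri constructed projective moduli spaces of semistable objects (\cite{MS80}). One expects the automorphisms of these spaces to come from natural operations on bundles. For curves of high genus, see \cite{AG21}.

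This paper concerns rank two bundles on the complex projective line. Fix $n\geq5$ distinct points $p_1,\dots,p_n\in\PP^1$ and put $S=p_1+\dots+p_n$. A \emph{quasi parabolic bundle} $(E,\bv)$ will mean a rank two vector bundle $E$ on $\PP^1$ with trivial determinant, together with a line $V_i\subset E_{p_i}$ for each $i$. We write $\cM$ for the moduli space of those that are semistable for the central weight $\mathcal A_F=\left(\frac12,\dots,\frac12\right)$ (see Section~\ref{moduli}). It is known as the \emph{Fano model}. Our aim is to compute $\Aut(\cM)$ by elementary means.

\begin{say}{\bf Elementary transformations.}\label{el}
Call a subset $R\subset\{1,\dots,n\}$ \emph{even} if its cardinality is even. Given such an $R$ and a quasi parabolic bundle $(E,\bv)$, let $E'\subset E$ be the sheaf of sections whose value at $p_i$ lies in $V_i$ for all $i\in R$. Put $V_i'=\ker(E'_{p_i}\to E_{p_i})$ for $i\in R$, and $V_i'=V_i$ otherwise. Twisting $(E',\bv')$ by $\cO(|R|/2)$ gives a new quasi parabolic bundle $el_R(E,\bv)$. This operation induces an automorphism $el_R$ of $\cM$, and $el_R\circ el_T=el_{R\triangle T}$, where $\triangle$ is the symmetric difference (see Paragraph~\ref{stability}). We denote by $\El\subset\Aut(\cM)$ the group of these \emph{elementary transformations}.
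\end{say}

We give a new proof of the main theorem of \cite{AFKM}.

\begin{thm}[Araujo, Fassarella, Kaur, Massarenti]\label{main}
If $n\geq5$ and the points $p_1,\dots,p_n\in\PP^1$ are general, then
$$
\Aut(\cM)\ =\ \El\ \cong\ (\ZZ/2\ZZ)^{n-1}.
$$
\end{thm}

The proof in \cite{AFKM} goes through parabolic Higgs bundles. It uses the description of the Hitchin fibers in \cite{BHK10}, the Torelli theorem for spectral curves, and a reconstruction of ruled surfaces from nilpotent cones. For odd $n$ the group had been computed by Araujo and Casagrande (\cite[Section 7]{AC17}), whose result covers the case $n=5$ in \cite{AFKM}. They determine the cones of divisors of $\cM$, using the geometry of intersections of two quadrics and the work of Bauer and Mukai (\cite{Ba91,Mu05}), and embed $\Aut(\cM)$ in the Weyl group $W(D_n)$.

The only input we need about $\cM$ is its existence and basic properties, as listed in Paragraph~\ref{stability}. The bundles with $E$ nontrivial fill a divisor $\Theta\subset\cM$. Away from $\Theta$, the space $\cM$ agrees in codimension one with $(\PP^1)^n/\PGL_2$, so each divisor on $\cM$ has a multidegree. By following this multidegree under elementary transformations, we show that the $2^{n-1}$ translates of $\Theta$ are the prime divisors of smallest anticanonical degree. Hence any automorphism, composed with an elementary transformation, fixes $\Theta$. It then permutes the cross-ratios of the parabolic directions, and this determines it.

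Several ingredients have earlier sources. The plan of reducing an automorphism to a permutation of $\{1,\dots,n\}$ through its action on $2^{n-1}$ special divisors is that of \cite{AC17}, which is the closest earlier work. On the blow-up of $\PP^{n-3}$ at $n$ points these divisors appear in \cite{Do04,Mu05,CT06}. There, Castravet and Tevelev give determinantal equations for them and characterize them as the effective divisors of degree one, by combining Weyl group symmetry with nef curve classes (\cite[Sections 1 and 2]{CT06}). Proposition~\ref{degree} is an analogue of that characterization, proved directly on $\cM$. The comparison with $(\PP^1)^n/\PGL_2$ was used by Moon and Yoo, together with conformal blocks, to compute the effective cone for generic weights (\cite{MY16}). We use none of these results. In particular, no cone of divisors or wall-crossing has to be computed, and the singularities of $\cM$ for even $n$ play no role.

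The points are required to be general only in the last step, so the argument gives more. Let $\Aut(\PP^1,S)$ be the group of automorphisms of $\PP^1$ preserving $S$. It acts on $\cM$ by push-forward of bundles.

\begin{Corollary}\label{special}
For any $n\geq5$ distinct points $p_1,\dots,p_n\in\PP^1$,
$$
\Aut(\cM)\ =\ \El\rtimes\Aut(\PP^1,S).
$$
\end{Corollary}

Section~\ref{moduli} compares $\cM$ with configurations of points on $\PP^1$ and describes its divisor classes. Theorem~\ref{main} is proved in Section~\ref{aut}, and Corollary~\ref{special} in Section~\ref{specialpoints}.

\section{Parabolic bundles on $\PP^1$ and configurations of points}\label{moduli}

Unless we say otherwise, $p_1,\dots,p_n$ are arbitrary distinct points and $n\geq5$. We choose an affine coordinate on $\PP^1$ in which all the $p_i$ are finite.

\begin{say}{\bf Stability and the moduli space.}\label{stability}
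For a line subbundle $L$ of a quasi parabolic bundle $(E,\bv)$, set
$$
\mu(L)\ =\ \deg L+\tfrac12\,\#\{\,i\mid L_{p_i}=V_i\,\}.
$$
The bundle is \emph{stable} if $\mu(L)<n/4$ for all $L$, and \emph{semistable} if $\mu(L)\leq n/4$ for all $L$. Stability is an open condition in families, and a stable bundle has only scalar automorphisms.

By \cite[Theorem 4.1]{MS80}, the S-equivalence classes of semistable bundles have a coarse moduli space $\cM$, which is an irreducible normal projective variety of dimension $n-3$. Isomorphism classes of stable bundles correspond bijectively to the points of an open subset $\cM^s$. Every other point represents a direct sum of two parabolic line bundles with $\mu=n/4$. Such a sum is determined by the set of directions lying in one summand, so $\cM\setminus\cM^s$ is finite.

We recall why elementary transformations act on $\cM$. Near $p_i$, $i\in R$, take a local parameter $t$ and a frame $e_1,e_2$ of $E$ with $V_i=\langle e_1\rangle$. Then $E'$ has frame $e_1,te_2$, and $V_i'=\langle te_2\rangle$. When we pass from $L$ to $L\cap E'$, either $L$ contains $V_i$, in which case it keeps its degree and loses this incidence, or it does not, in which case it loses one in degree and gains the incidence. In both cases $\mu$ drops by $\frac12$, and the twist by $\cO(|R|/2)$ restores it. So $el_R$ preserves stability and semistability. It can be performed in families, and hence defines a morphism $\cM\to\cM$. Modifying twice at $p_i$ gives $E(-p_i)$ with the original directions, whence $el_R\circ el_T=el_{R\triangle T}$.
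\end{say}

\begin{say}{\bf Structures on the trivial bundle.}
Let $X=(\PP^1)^n$, with the diagonal action of $G=\PGL_2$. A point $\bv=(v_1,\dots,v_n)\in X$ defines a quasi parabolic bundle $(\cO^{2},\bv)$. Let $W\subset X$ be the open subset where this bundle is stable, and let
$$
q\colon W\longrightarrow\cM
$$
be the classifying morphism. Its fibers are the $G$-orbits. Put $U=q(W)$.
\end{say}

\begin{Lemma}\label{chart}
With this notation:
\begin{itemize}
\item[(i)] $X\setminus W$ has codimension at least two in $X$;
\item[(ii)] $U$ is open, and $q\colon W\to U$ is a Zariski locally trivial principal $G$-bundle;
\item[(iii)] $\cM\setminus U$ is the union of a prime divisor $\Theta$ and a subset of codimension at least two.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The subbundles $\cO(-e)\subset\cO^2$, $e\geq0$, form a family of dimension $2e+1$. One that violates stability contains at least $\frac n2+2e$ of the $n$ directions. So $X\setminus W$ has codimension at least $\frac n2-1>1$.

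(ii) If $\bv\in W$, then fewer than $\frac n2$ of its entries can be equal, so some three of them, $v_i,v_j,v_k$, are distinct. The open subset of $W$ where these three are distinct is $G\times Y$, where $Y$ is the slice $(v_i,v_j,v_k)=(0,1,\infty)$. The map $q|_Y$ is injective, $\dim Y=\dim\cM$, and $\cM$ is normal. By Zariski's main theorem, $q|_Y$ is an open embedding.

(iii) A point of $\cM^s\setminus U$ has underlying bundle $E=\cO(e)\oplus\cO(-e)$ with $1\leq e<\frac n4$. The stable structures on this $E$ form an open subset of $\prod_i\PP(E_{p_i})$. The group $\Aut(E)/\CC^*$, of dimension $2e+2$, acts freely on it, and the orbits are the isomorphism classes. So the corresponding locus in $\cM$ is empty or irreducible of dimension $n-2e-2$. It is a divisor only for $e=1$. In that case it is not empty: by (i) there is $\bv\in W$ with $v_1=v_2$, and $el_{\{1,2\}}(\cO^2,\bv)$ has underlying bundle $\cO(1)\oplus\cO(-1)$. Let $\Theta$ be the closure of this locus. Finally, the finite set $\cM\setminus\cM^s$ has codimension at least $n-3\geq2$.
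\end{proof}

\begin{say}{\bf The multidegree.}
For a Weil divisor $D$ on $\cM$, let $q^*D$ be the closure in $X$ of the pull-back of $D|_U$. By Lemma~\ref{chart}, $q^*$ preserves linear equivalence, $q^*\Theta=0$, and $q^*D$ is a prime divisor for every prime divisor $D\neq\Theta$. Taking the class of $q^*D$ defines a homomorphism
$$
d=(d_1,\dots,d_n)\colon\ \Cl(\cM)\longrightarrow\Pic(X)=\ZZ^n .
$$
If $D$ is prime, then all $d_i(D)\geq0$, and $d(D)=0$ only for $D=\Theta$. A principal bundle has trivial relative tangent bundle, so the canonical class $K$ of $\cM$ pulls back to that of $X$:
\begin{equation}\label{canonical}
d(K)=(-2,\dots,-2).
\end{equation}

For an even subset $I$, we define the prime divisor
$$
D_I\ =\ el_I(\Theta).
$$
Thus $D_\emptyset=\Theta$ and $el_R(D_I)=D_{I\triangle R}$. We write $D_{ij}$ for $D_{\{i,j\}}$, and so on. Let $\xi_I\in\{0,1\}^n$ be the indicator vector of $I$. The vectors $\xi_I$ generate the lattice $\Lambda\subset\ZZ^n$ of vectors with even coordinate sum.
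\end{say}

\begin{Lemma}\label{classes}
We have $d(D_I)=\xi_I$ for every even $I$, and $d$ induces an isomorphism $\Cl(\cM)/\ZZ\Theta\cong\Lambda$. In particular the $D_I$ are distinct and generate $\Cl(\cM)$.
\end{Lemma}

\begin{proof}
Let $|I|=2s>0$ and $\bv\in W$, with $v_i=(x_i:y_i)$. The bundle $E'(s)$ underlying $el_I(\cO^2,\bv)$ has degree zero, so it is nontrivial exactly when $H^0(E'(s-1))\neq0$. This means that the system
\begin{equation}\label{system}
y_i\,f(p_i)-x_i\,g(p_i)=0,\qquad i\in I,
\end{equation}
has a nonzero solution in polynomials $f,g$ of degree less than $s$. There are $2s$ linear equations in $2s$ unknowns, and their determinant $F_I$ is a form of multidegree $\xi_I$ on $X$. By Lemma~\ref{chart}, its zero set agrees with $q^*D_I$ outside codimension two. Hence $F_I$ is nonzero and, up to a scalar, a power of the equation of the prime divisor $q^*D_I$. Since $F_I$ is multilinear, it is the first power. So $q^*D_I=\{F_I=0\}$ and $d(D_I)=\xi_I$.

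Now let $D$ be any divisor on $\cM$. Then $q^*D$ is the divisor of a quotient $F$ of multihomogeneous forms, of multidegree $d(D)$. This divisor is invariant under $\SL_2$, which has no nontrivial characters, so $F$ is invariant. Invariance under $-1\in\SL_2$ says that $d(D)\in\Lambda$. If $d(D)=0$, then $F$ is a $G$-invariant rational function on $X$. It descends to $\cM$, and $D-\dv(F)$ is a multiple of $\Theta$.
\end{proof}

\begin{say}{\bf Cross-ratios.}\label{cross}
For an ordered quadruple $Q=(i,j,k,l)$ of distinct indices, the cross-ratio
$$
r_Q(\bv)=\frac{(v_i-v_k)(v_j-v_l)}{(v_i-v_l)(v_j-v_k)}
$$
is $G$-invariant, so we regard it as a rational function on $\cM$. The functions $r_{(1,2,3,l)}$ generate the function field of $\cM$, by Lemma~\ref{chart}(ii). Writing $\bp=(p_1,\dots,p_n)\in X$, we have
\begin{equation}\label{values}
r_Q|_{D_{ij}}=1\qquad\text{and}\qquad r_Q|_{D_{ijkl}}=r_Q(\bp).
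\end{equation}
Indeed, \eqref{system} shows that $q^*D_{ij}=\{v_i=v_j\}$, which gives the first equality. For the second, suppose that $v_i,v_j,v_k,v_l$ are distinct and $r_Q(\bv)=r_Q(\bp)$. Then a M\"obius transformation $f/g$ sends $p_m$ to $v_m$ for $m=i,j,k,l$, and $(f,g)$ solves \eqref{system}. So these points $\bv$ form a hypersurface contained in the prime divisor $q^*D_{ijkl}$, and hence dense in it.
\end{say}

\section{Automorphisms of the Fano model}\label{aut}

We first single out the divisors $D_I$ by a property that every automorphism respects. We then study the automorphisms that fix $\Theta$.

\begin{say}{\bf The degree of a divisor.}
Summing the $\El$-translates of a very ample divisor, we obtain an $\El$-invariant very ample divisor $A$ on $\cM$. We define the \emph{degree} of $D\in\Cl(\cM)$ by
$$
\delta(D)\ =\ \frac{D\cdot A^{n-4}}{\Theta\cdot A^{n-4}}.
$$
It is $\El$-invariant, so $\delta(D_I)=1$ for all $I$. For every class $D$ and every even $R$,
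\begin{equation}\label{flip}
d_i\big(el_R(D)\big)=
\begin{cases}
\delta(D)-d_i(D)&\text{if } i\in R,\\
d_i(D)&\text{if } i\notin R.
\end{cases}
\end{equation}
Indeed, both sides are additive in $D$, and they agree on the generators $D_I$.
\end{say}

\begin{Proposition}\label{degree}
The prime divisors of degree one on $\cM$ are exactly the $D_I$. Every automorphism of $\cM$ preserves the degree, and therefore permutes the $D_I$.
\end{Proposition}

\begin{proof}
Let $D$ be a prime divisor with $\delta(D)=1$. Both $D$ and its translates have nonnegative multidegree, so \eqref{flip} gives $0\leq d_i(D)\leq1$ for all $i$. As $d(D)\in\Lambda$, we have $d(D)=\xi_I$ for an even $I$. By \eqref{flip} again, $d(el_I(D))=0$. Hence $el_I(D)=\Theta$, that is, $D=D_I$.

By \eqref{flip}, an $\El$-invariant class $B$ satisfies $2d_i(B)=\delta(B)$ for all $i$. The canonical class is invariant, so $\delta(K)=-4$ by \eqref{canonical}. The invariant class $B=4A+\delta(A)K$ thus has degree zero, and so multidegree zero. By Lemma~\ref{classes} it is a multiple of $\Theta$, and having degree zero it vanishes. Therefore $4A\sim-\delta(A)K$. Every automorphism preserves $K$, hence the class of $4A$, and hence $\delta$.
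\end{proof}

\begin{Proposition}\label{stabilizer}
Let $\varphi\in\Aut(\cM)$ satisfy $\varphi(\Theta)=\Theta$. Then there is a permutation $\sigma\in S_n$ such that, for every quadruple $Q$,
$$
r_{\sigma(Q)}\circ\varphi=r_Q\qquad\text{and}\qquad r_{\sigma(Q)}(\bp)=r_Q(\bp).
$$
\end{Proposition}

\begin{proof}
By Proposition~\ref{degree} we can write $\varphi(D_I)=D_{I'}$. Then $\varphi$ induces an automorphism of $\Cl(\cM)/\ZZ\Theta\cong\Lambda$ that sends $\xi_I$ to $\xi_{I'}$. Among the nonzero vectors $\xi_I$, those with $|I|=2$ are the ones that are not a sum of two others. Two such pairs are disjoint exactly when the sum of their vectors is again some $\xi_I$. So $I\mapsto I'$ permutes the pairs, and takes intersecting pairs to intersecting pairs.

Pairs that meet one another either share an element or are the three sides of a triangle. Since $n-1\geq4$, the $n-1$ pairs containing $i$ must go to the $n-1$ pairs containing some element $\sigma(i)$. This defines a permutation $\sigma$ with $\{i,j\}'=\{\sigma(i),\sigma(j)\}$. By additivity,
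$$
\varphi(D_I)=D_{\sigma(I)}\quad\text{for every even } I.
$$

For $Q=(i,j,k,l)$ we have
$$
\dv(r_Q)=D_{ik}+D_{jl}-D_{il}-D_{jk}.
$$
This is clear on $U$, and $\Theta$ does not occur because a principal divisor has degree zero. It follows that $r_{\sigma(Q)}\circ\varphi$ and $r_Q$ have the same divisor, so $r_{\sigma(Q)}\circ\varphi=c\,r_Q$ for a constant $c$. Now apply \eqref{values} to $Q$ and $\sigma(Q)$. Restricting to $D_{ij}$ gives $c=1$, and restricting to $D_{ijkl}$ gives $r_{\sigma(Q)}(\bp)=r_Q(\bp)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The divisors $el_R(\Theta)=D_R$ are distinct, so $\El$ is isomorphic to the group of even subsets, which is $(\ZZ/2\ZZ)^{n-1}$.

Let $\varphi\in\Aut(\cM)$. By Proposition~\ref{degree}, $\varphi(\Theta)=D_R$ for some $R$. Replacing $\varphi$ by $el_R\circ\varphi$, we may assume that $\varphi(\Theta)=\Theta$. Let $\sigma$ be the permutation given by Proposition~\ref{stabilizer}.

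As $n\geq5$, a permutation $\tau\neq\mathrm{id}$ moves some four-element set. If $Q$ lists this set, then $r_{\tau(Q)}\neq r_Q$, because the two functions involve different variables. Since $\bp$ is general, $r_{\tau(Q)}(\bp)\neq r_Q(\bp)$. Thus $\sigma=\mathrm{id}$. Then $\varphi$ fixes every $r_Q$. These functions generate the function field of $\cM$, so $\varphi$ is the identity.
\end{proof}

\section{Special parabolic points}\label{specialpoints}

We return to arbitrary distinct points. Let $\gamma\in\Aut(\PP^1,S)$, with $\gamma(p_i)=p_{\sigma(i)}$. Push-forward by $\gamma$ is an automorphism $\gamma_*$ of $\cM$. It sends $(\cO^2,\bv)$ to $(\cO^2,\bv')$, where $v'_{\sigma(i)}=v_i$. From the definitions,
\begin{equation}\label{push}
\gamma_*(\Theta)=\Theta,\qquad \gamma_*\circ el_R=el_{\sigma(R)}\circ\gamma_*,\qquad r_{\sigma(Q)}\circ\gamma_*=r_Q .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{special}]
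By \eqref{push}, $\gamma_*(D_I)=D_{\sigma(I)}$. Hence $\gamma_*$ determines $\sigma$, and so $\gamma$. Thus $\Aut(\PP^1,S)$ embeds in the stabilizer of $\Theta$, and it normalizes $\El$. The group $\El$ acts simply transitively on the $D_I$, which form the $\Aut(\cM)$-orbit of $\Theta$ by Proposition~\ref{degree}. It remains to show that every automorphism $\varphi$ fixing $\Theta$ has the form $\gamma_*$.

Take $\sigma$ as in Proposition~\ref{stabilizer}, and let $\gamma$ be the M\"obius transformation with $\gamma(p_i)=p_{\sigma(i)}$ for $i=1,2,3$. The equalities $r_{\sigma(Q)}(\bp)=r_Q(\bp)$ for $Q=(1,2,3,l)$ show that $\gamma(p_l)=p_{\sigma(l)}$ for all $l$. By \eqref{push}, $\varphi$ and $\gamma_*$ act in the same way on all cross-ratios, so $\varphi=\gamma_*$.
\end{proof}

\begin{thebibliography}{AFKM21}

\bibitem[AC17]{AC17}
C.~Araujo and C.~Casagrande, \emph{On the Fano variety of linear spaces contained in two odd-dimensional quadrics}, Geom. Topol. \textbf{21} (2017), 3009--3045; arXiv:1602.02372.

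\bibitem[AFKM21]{AFKM}
C.~Araujo, T.~Fassarella, I.~Kaur and A.~Massarenti, \emph{On automorphisms of moduli spaces of parabolic vector bundles}, Int. Math. Res. Not. IMRN (2021); arXiv:1902.04136.

\bibitem[AG21]{AG21}
D.~Alfaya and T.~L.~G\'omez, \emph{Automorphism group of the moduli space of parabolic bundles over a curve}, Adv. Math. \textbf{393} (2021), 108070.

\bibitem[Ba91]{Ba91}
S.~Bauer, \emph{Parabolic bundles, elliptic surfaces and $SU(2)$-representation spaces of genus zero Fuchsian groups}, Math. Ann. \textbf{290} (1991), 509--526.

\bibitem[BHK10]{BHK10}
I.~Biswas, Y.~I.~Holla and C.~Kumar, \emph{On moduli spaces of parabolic vector bundles of rank 2 over $\mathbb{CP}^1$}, Michigan Math. J. \textbf{59} (2010), 467--479.

\bibitem[CT06]{CT06}
A.-M.~Castravet and J.~Tevelev, \emph{Hilbert's 14th problem and Cox rings}, Compos. Math. \textbf{142} (2006), 1479--1498; arXiv:math/0505337.

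\bibitem[Do04]{Do04}
I.~V.~Dolgachev, \emph{On certain families of elliptic curves in projective space}, Ann. Mat. Pura Appl. (4) \textbf{183} (2004), 317--331.

\bibitem[MS80]{MS80}
V.~B.~Mehta and C.~S.~Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. \textbf{248} (1980), 205--239.

\bibitem[Mu05]{Mu05}
S.~Mukai, \emph{Finite generation of the Nagata invariant rings in A-D-E cases}, RIMS preprint 1502 (2005).

\bibitem[MY16]{MY16}
H.-B.~Moon and S.-B.~Yoo, \emph{Birational geometry of the moduli space of rank 2 parabolic vector bundles on a rational curve}, Int. Math. Res. Not. IMRN (2016); arXiv:1409.6263.

\end{thebibliography}

\end{document}
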